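\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\dId}{I^{(d)}}
\newcommand{\dXd}{X^{(d)}}
\newcommand{\dYd}{Y^{(d)}}
\newcommand{\dAd}{A^{(d)}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that every component is visible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I\subset\bC[x_1,\dots,x_n]$ be an ideal. Leykin's numerical primary
decomposition rests on the theorem that each component associated to $I$,
embedded or not, lifts to an isolated component of a deflated variety $\dXd$.

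We prove this with one function. If the component is defined by the prime
$I:g$, then applying the general differential operator of order $d$ to $g$
gives a function on $\dXd$ that is nonzero only over that component. No
primary decomposition is used, and no other component is examined.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\bC[x_1,\dots,x_n]$, let $I=(f_1,\dots,f_N)\subset R$, and let
$X=V(I)\subset\bC^n$. We write $\fm_y$ for the maximal ideal of a point $y$,
and $I:g=\{h\in R\mid hg\in I\}$. An \emph{associated prime} of $I$ is a prime
ideal of the form $P=I:g$, and its variety $Y=V(P)$ is a \emph{component}
associated to $I$. The components that are maximal under inclusion are
\emph{isolated}, and the others are \emph{embedded}. Topological terms refer to
the Zariski topology unless stated otherwise.

Numerical irreducible decomposition finds only isolated components. To reach the
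embedded ones, Leykin \cite{L} introduced the \emph{deflated varieties}
$\pi_d:\dXd\to X$. His main theorem \cite[Theorem~3.8]{L} says that each
component $Y$ is \emph{visible} for some $d$: its lift $\dYd$ is an isolated
component of $\dXd$.

The only earlier proof we know is the original one; the theorem is restated
without proof in \cite[\S3]{KL1}. That proof works by comparison. It fixes a
primary decomposition and intersects the primary ideals whose varieties strictly
contain $Y$. It shows that the resulting ideal has a smaller dual space than $I$
at a generic point of $Y$. It then uses this smaller space to bound the limiting
fibers of the lifts of the larger components. The same comparison is needed for
the \emph{pseudocomponents} of $\dXd$, which do not come from associated primes.

\medskip

Our idea is to use the polynomial $g$ that already appears in the definition of
an associated prime. A point of $\dXd$ is a differential functional, and
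evaluating it on $g$ defines a regular function on $\dXd$. Where this function
is nonzero we get an open subset of $\dXd$ lying entirely over $Y$. An
irreducible closed set containing a nonempty open set is an isolated component,
so nothing has to be compared.

\medskip

The two lemmas we need are classical, and we prove both. The first identifies
the kernel of the deflation matrix with a truncated Macaulay dual space; see
\cite{DZ,L}. The second is Krull's intersection theorem, which also underlies
the original proof, through \cite[Lemma~3.3]{L}. Together they amount to the
known test for local ideal membership by dual spaces. The closest statement is
the formula of Krone and Leykin \cite[\S2]{KL2} for the dual space of $I:g$ at
a fixed point. Differential operators attached to embedded primes are studied
further in \cite{CS,CHL}. What we add is to let the point vary and to use the
test as an open condition on $\dXd$.

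\medskip

Section~2 defines the deflations. Section~3 contains the two lemmas and the
proof of the theorem. Section~4 is not needed for that proof. It shows that the
generic points of $Y$ must be chosen a little more carefully than in \cite{L},
proves what holds for an arbitrary choice, and treats other ground fields.
Section~5 concludes.

\section{Deflation}

Fix $d\geq0$. For a vector $a=(a_\beta)_{|\beta|\leq d}$ put
$Q_a=\sum_{|\beta|\leq d}a_\beta\partial^\beta$.

\begin{definition}[\cite{L}]
The \emph{deflation matrix} $\dAd$ has the entry
$\partial^\beta(x^\alpha f_j)$ in row $(\alpha,j)$ and column $\beta$, where
$|\alpha|<d$, $1\leq j\leq N$ and $|\beta|\leq d$. The \emph{deflation ideal}
$\dId\subset\bC[x,a]$ is generated by the $f_j$ and the $Q_a(x^\alpha f_j)$ with
$|\alpha|<d$. Its zero set is the \emph{deflated variety}
\[
\dXd=\{(y,a)\mid y\in X,\ \dAd(y)\,a=0\},
\]
with projection $\pi_d(y,a)=y$.
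\end{definition}

Let $Y\subset X$ be closed and irreducible. Its \emph{generic points} at order
$d$ are those where the rank of $\dAd$ attains its maximum over $Y$. They form a
nonempty open subset $Y_d^\circ\subset Y$. By Cramer's rule,
$\pi_d^{-1}(Y_d^\circ)$ is a vector bundle over $Y_d^\circ$, so it is
irreducible.

\begin{definition}\label{def:visible}
The \emph{deflation} of $Y$ is the irreducible variety
$\dYd=\overline{\pi_d^{-1}(Y_d^\circ)}$. We call $Y$ \emph{visible at order $d$}
if $\dYd$ is an isolated (that is, irreducible) component of $\dXd$.
\end{definition}

Since $\dYd$ contains $Y\times\{0\}$, we have $\pi_d(\dYd)=Y$.

\begin{remark}\label{rem:same}
In \cite{L} the deflation is $\overline{\pi_d^{-1}(U)}$ for a particular
nonempty open set $U\subset Y$. For any such $U$, if
$\overline{\pi_d^{-1}(U)}$ is irreducible, then it equals $\dYd$. Indeed,
$\pi_d^{-1}(U\cap Y_d^\circ)$ is then dense in both. So the two definitions
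agree whenever the one in \cite{L} gives an irreducible variety.
\end{remark}

\section{Visible components}

\subsection{Dual spaces}

\begin{lemma}\label{lem:dual}
Let $y\in X$ and $g\in R$. There is a point $(y,a)\in\dXd$ with
$(Q_ag)(y)\neq0$ if and only if $g\notin I+\fm_y^{d+1}$.
\end{lemma}

\begin{proof}
By Taylor's formula, the maps $f\mapsto(Q_af)(y)$ are exactly the linear
functionals on $R$ that vanish on $\fm_y^{d+1}$. Every polynomial has degree
less than $d$ modulo $\fm_y^d$, and $f_j\in\fm_y$. Hence $I+\fm_y^{d+1}$ is
spanned by $\fm_y^{d+1}$ and the $x^\alpha f_j$ with $|\alpha|<d$. So the fiber
$\pi_d^{-1}(y)$ consists of all the functionals that vanish on $I+\fm_y^{d+1}$.
\end{proof}

The next proof is a variant of Herstein's argument for Krull's theorem, given
in \cite{K}.

\begin{lemma}[Krull]\label{lem:krull}
If $I:g\subset\fm_y$, then $g\notin I+\fm_y^{d+1}$ for all large $d$.
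\end{lemma}

\begin{proof}
Let $J\supset I$ be an ideal maximal subject to $J:g\subset\fm_y$. Then
$g\notin J$. As $\fm_y$ is finitely generated, it suffices to show that $J$
contains a power of each $t\in\fm_y$.

Put $J'=J+(g)$ and choose $k$ with $J':t^{k+1}=J':t^k$. Suppose that
$hg\equiv t^{k+1}r\pmod J$. Then $t^kr\in J'$, say $t^kr\equiv sg\pmod J$.
Hence $h-ts\in J:g\subset\fm_y$, and so $h\in\fm_y$. This shows that
$(J+(t^{k+1})):g\subset\fm_y$, and $t^{k+1}\in J$ by maximality.
\end{proof}

\subsection{Isolating a component with one function}

\begin{theorem}\label{thm:main}
Each component $Y$ associated to $I$ is visible at all sufficiently large orders.
\end{theorem}

\begin{proof}
Write $Y=V(P)$ with $P=I:g$ prime, and consider the open set
\[
\Omega_d=\{(y,a)\in\dXd\mid (Q_ag)(y)\neq0\}.
\]

(1) \emph{$\Omega_d$ lies over $Y$.} If $y\in X\setminus Y$, take $h\in P$ with
$h(y)=1$. Since $hg\in I$, we have $g\equiv(1-h)^{d+1}g\pmod I$, and so
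$g\in I+\fm_y^{d+1}$. By Lemma~\ref{lem:dual}, no point of $\Omega_d$ lies
over $y$.

(2) \emph{$\Omega_d$ has a point over $Y_d^\circ$ for all large $d$.} Each
$Y_d^\circ$ is open and dense in $Y$ for the classical topology too, so Baire's
theorem gives a point $y\in\bigcap_dY_d^\circ$. Since $I:g=P\subset\fm_y$,
Lemmas~\ref{lem:krull} and~\ref{lem:dual} give a point of $\Omega_d$ over $y$
for all large $d$.

(3) For such $d$, the set $W=\Omega_d\setminus\pi_d^{-1}(Y\setminus Y_d^\circ)$
is open in $\dXd$, nonempty by (2), and contained in $\dYd$ by (1). If
$Z\subset\dXd$ is irreducible and contains $\dYd$, then $W$ is dense in $Z$, so
$Z=\dYd$. Thus $\dYd$ is an isolated component.
\end{proof}

There are finitely many associated primes, so one order serves for all
components.

\begin{example}
Take $I=(x_1^2,x_1x_2x_3)$, as in \cite[Example~2.8]{L}, and $g=x_1x_3$. Then
$I:g=(x_1,x_2)$ is an embedded prime. With
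$Q_a=a_0+a_1\partial_1+a_2\partial_2+a_3\partial_3$ we have
$X^{(1)}=V(x_1,a_1x_2x_3)$, and $Q_ag$ restricts to $a_1x_3$ on this variety.
Hence
\[
\Omega_1=\{x_1=x_2=0,\ a_1x_3\neq0\},
\]
whose closure is the isolated component $V(x_1,x_2)$ of $X^{(1)}$.
\end{example}

\section{Generic points and ground fields}

\subsection{The choice of generic points}

In \cite[Definition~3.5]{L}, the set $U$ of Remark~\ref{rem:same} consists of
the smooth points of $Y$ that avoid all components not containing $Y$. In
\cite[\S3]{KL1} the theorem is stated with $U=Y$. The rank of $\dAd$ need not be
constant on these sets, and with either choice the statement can fail.

\begin{example}\label{ex:cone}
Let $I=(x_1^2-x_2x_3,\ x_1x_4,\ x_2x_4,\ x_4^2)\subset\bC[x_1,\dots,x_4]$. As a
graded vector space,
\[
R/I=B\oplus\bC[x_3]\,x_4,\qquad B=\bC[x_1,x_2,x_3]/(x_1^2-x_2x_3).
\]
For $P=I:x_4=(x_1,x_2,x_4)$ there is an exact sequence
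$0\to R/P\to R/I\to B\to0$. So the components are the cone $X$ and the embedded
line $Y=V(P)$, and both choices above give $U=Y$.

The fiber $\pi_d^{-1}(y)$ has the dimension of $R/(I+\fm_y^{d+1})$. At the origin
this is $(d+1)^2+d$. At any other point of $Y$ we can eliminate
$x_2=x_1^2/x_3$, which leaves the ideal $(x_1x_4,x_4^2)$ in the variables
$x_1,x_3,x_4$. The dimension there is $\binom{d+2}{2}+d$. For $d\geq1$ we get
\[
\dim\pi_d^{-1}(0)\ \geq\ 1+\binom{d+2}{2}+d\ =\ \dim\dYd.
\]
A proper closed subset of $\dYd$ has smaller dimension, so
$\pi_d^{-1}(0)\not\subset\dYd$. By Remark~\ref{rem:same}, $\pi_d^{-1}(Y)$ is
reducible. For $d=0$ we have $\pi_0^{-1}(Y)=Y\times\bC$, a proper subset of the
irreducible variety $X^{(0)}=X\times\bC$. Thus $\pi_d^{-1}(Y)$ is not an
irreducible component of $\dXd$ for any $d$.
\end{example}

Irreducibility is the only thing that can fail, and the same open set $\Omega_d$
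shows it.

\begin{proposition}\label{prop:any}
Let $Y$ be a component associated to $I$. For all large $d$ and every nonempty
open $U\subset Y$, the set $\overline{\pi_d^{-1}(U)}$ is a union of isolated
components of $\dXd$, one of which is $\dYd$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dual}, the sets $S_d=\pi_d(\Omega_d)\subset Y$ increase with
$d$. We show by induction on dimension that each irreducible closed
$Z\subset Y$ lies in some $S_d$. Step (2), applied to $Z$, shows that $\Omega_d$
meets the vector bundle $\pi_d^{-1}(Z_d^\circ)$ for some $d$. A bundle projection
is open, so $S_d$ contains a nonempty open subset of $Z$. The induction
hypothesis applies to the finitely many irreducible components of its complement
in $Z$.

Hence $S_d=Y$ for all large $d$. Then $\Omega_d$ meets each fiber over $Y$ in the
complement of a hyperplane, which is dense in that fiber. So
$\overline{\pi_d^{-1}(U)}$ is the closure of the open set
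$\Omega_d\setminus\pi_d^{-1}(Y\setminus U)$. It is therefore the union of the
isolated components that meet this open set. It contains $\dYd$, because
$\pi_d^{-1}(U\cap Y_d^\circ)$ is dense in $\dYd$, and Theorem~\ref{thm:main}
applies.
\end{proof}

The equality $S_d=Y$ is a version of Lemma~\ref{lem:krull} that is uniform in
$y$. Uniform results of this kind go back to Eisenbud and Hochster \cite{EH}.

\subsection{Other ground fields}

It is noted in \cite{L} that the theorem extends to any field $\bK$ of
characteristic $0$. Our proof covers this case once varieties are read as
reduced schemes over $\bK$.

For a field extension $\bL$ of $\bK$, the ring $\bL[x]$ is free over $\bK[x]$, so
$I\bL[x]:g=P\bL[x]$. The proofs of both lemmas work over $\bL$. Hence step (1)
holds for points with coordinates in any such $\bL$. In step (2), let $\bL$ be
the fraction field of $\bK[x]/P$, and let $y\in\bL^n$ have as coordinates the
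classes of $x_1,\dots,x_n$. This is the generic point of $Y$. It lies in every
$Y_d^\circ$, so Baire's theorem is not needed. Step (3) is unchanged. In
particular, for all large $d$, some minimal prime of $\dId$ contracts to $P$.

\section{Discussion and conclusion}

The proof of Theorem~\ref{thm:main} treats isolated and embedded components
alike, and it needs no information about the other components or
pseudocomponents. It also gives a sufficient condition for visibility at a given
order. The component $Y=V(I:g)$ is visible at order $d$ as soon as
$g\notin I+\fm_y^{d+1}$ at one point $y\in Y_d^\circ$.

Since $g$ is not known in advance, this condition is not a stopping criterion for
the algorithm of \cite{L}, and we do not obtain a practical bound on $d$ in terms
of $f_1,\dots,f_N$.

\begin{thebibliography}{9}

\bibitem{CHL}
J.~Chen, M.~H\"ark\"onen, and A.~Leykin.
\newblock Local dual spaces and primary decomposition.
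\newblock arXiv:2401.00597.

\bibitem{CS}
Y.~Cid-Ruiz and B.~Sturmfels.
\newblock Primary decomposition with differential operators.
\newblock arXiv:2101.03643.

\bibitem{DZ}
B.~Dayton and Z.~Zeng.
\newblock Computing the multiplicity structure in solving polynomial systems.
\newblock In \emph{Proceedings of ISSAC 2005}, pages 116--123. ACM, 2005.

\bibitem{EH}
D.~Eisenbud and M.~Hochster.
\newblock A Nullstellensatz with nilpotents and Zariski's main lemma on
holomorphic functions.
\newblock \emph{J. Algebra}, 58:157--161, 1979.

\bibitem{K}
I.~Kaplansky.
\newblock \emph{Commutative Rings}.
\newblock Revised edition, University of Chicago Press, 1974.

\bibitem{KL1}
R.~Krone and A.~Leykin.
\newblock Numerical algorithms for detecting embedded components.
\newblock arXiv:1405.7871.

\bibitem{KL2}
R.~Krone and A.~Leykin.
\newblock Eliminating dual spaces.
\newblock arXiv:1503.02038.

\bibitem{L}
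A.~Leykin.
\newblock Numerical primary decomposition.
\newblock In \emph{Proceedings of ISSAC 2008}. ACM, 2008. arXiv:0801.3105.

\end{thebibliography}

\end{document}
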